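# Conditional stability of viscous shocks without pointwise Green function bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Zumbrun's theorem that a spectrally unstable viscous shock is stable, with pointwise decay and asymptotic phase, on a translation-invariant center-stable manifold. The proof starts from the Evans condition. It uses neither the pointwise bounds on the Green function of the shock nor the associated convolution lemmas. One argument covers Lax, undercompressive, overcompressive and mixed profiles.

## 1. Results

Let $\bar u(x)$ be a standing shock profile, with end states $u_\pm\in\mathbb R^n$, of
$$u_t+f(u)_x=(b(u)u_x)_x. \tag{1}$$
The linearized operator is $Lw=(Bw'-Aw)'$, where $B=b(\bar u)$ and $Aw=df(\bar u)w-(db(\bar u)w)\bar u'$. The limits at $\pm\infty$ are denoted $A_\pm,B_\pm,L_\pm$. As in [Z1], assume:

- **(H0, H1)** $f,b\in C^4$ and $\operatorname{Re}\sigma(b)\ge\theta_0>0$.
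- **(H2)** $A_\pm$ has real, nonzero eigenvalues $a_1^\pm<\dots<a_n^\pm$.
- **(H3)** $\operatorname{Re}\sigma(-i\xi A_\pm-\xi^2B_\pm)\le-\theta_0\xi^2$ for real $\xi$.
- **(H4)** The nearby profiles joining $u_\pm$ form a smooth $\ell$-dimensional manifold $\{\bar u^\alpha\}$, with $\bar u^0=\bar u$.
- **(D1)** $L$ has no nonzero imaginary eigenvalue.
- **(D2)** The Evans function $D$ (recalled in §4) vanishes at $0$ to order exactly $\ell$.

Let $\Pi_u$ be the spectral projection of $L$ for $\operatorname{Re}\lambda>0$, with range $\Sigma_u$ of dimension $p$. Put $\Pi_{cs}=I-\Pi_u$ and
$$\mathcal T_\varepsilon=\{u:\ \inf_s\|u(\cdot+s)-\bar u\|_{H^2}<\varepsilon\}.$$
The first theorem does not need conservation form.

**Theorem 1.** *Let $\bar u$ be a nonconstant stationary solution of $u_t=\mathcal F(u):=b(u)u_{xx}-h(u,u_x)$, where $b,h\in C^3$ and $\operatorname{Re}\sigma(b)\ge\theta_0$. Suppose its first four derivatives decay exponentially, and the spectrum of $L=d\mathcal F(\bar u)$ in $\operatorname{Re}\lambda>0$ consists of eigenvalues of finite total multiplicity $p$. For small $\varepsilon$ there is a translation-invariant set $\mathcal M\subset\mathcal T_\varepsilon$ such that:*

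*(a) Near $\bar u$, $\mathcal M$ is a Lipschitz graph $\{\bar u+w+\Psi(w)\}$ over a ball in $\Pi_{cs}H^2$, with $\Psi(w)\in\Sigma_u$ and $\|\Psi(w)\|_{H^2}\le C\|w\|_{H^2}^2$.*

*(b) A solution starting in $\mathcal M$ stays in $\mathcal M$ as long as it stays in $\mathcal T_\varepsilon$.*

*(c) A solution starting in $\mathcal T_\varepsilon\setminus\mathcal M$ leaves $\mathcal T_\varepsilon$ in finite time.*

Let $O=\{a_j^-:a_j^-<0\}\cup\{a_j^+:a_j^+>0\}$ be the set of *outgoing* speeds. For a large constant $M$ put
$$\theta=\sum_{c\in O}(1+t)^{-1/2}e^{-|x-ct|^2/Mt},\qquad \psi_1=\chi\sum_{c\in O}(1+|x|+t)^{-1/2}(1+|x-ct|)^{-1/2},$$
$$\psi_2=(1-\chi)\sum_{a=a_1^-,\,a_n^+}(1+|x-at|+t^{1/2})^{-3/2},$$
where $\chi$ is the indicator of the cone $a_1^-t\le x\le a_n^+t$.

This definition, taken from [Z1], needs one correction. If $a_1^-$ and $a_n^+$ have the same sign, the cone misses the shock, and the pointwise bound printed in [Z1] is false in general. Section 7 gives a counterexample. In that case only, we enlarge the cone to contain the shock. We use $-\nu t\le x\le a_n^+t$ if both speeds are positive, and $a_1^-t\le x\le\nu t$ if both are negative, with any fixed $\nu>0$.

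**Theorem 2.** *Assume (H0)–(H4), (D1), (D2). Then Theorem 1 applies. Let $\mathcal M$ be any set with properties (a) and (c). Suppose $\bar u+v_0\in\mathcal M$ and $\|(1+x^2)^{3/4}v_0\|_{H^4}\le E_0$, with $E_0>0$ small. Then the solution of (1) with data $\bar u+v_0$ is global, and there are $\alpha(t)$ and $\alpha_*$ such that, for $t>0$,*
$$|\partial_x^r(u-\bar u^{\alpha(t)})|\le CE_0(\theta+\psi_1+\psi_2)\quad(0\le r\le3),\qquad \|u-\bar u^{\alpha(t)}\|_{H^4}\le CE_0(1+t)^{-1/4},$$
$$|\alpha_*|\le CE_0,\qquad|\alpha(t)-\alpha_*|\le CE_0(1+t)^{-1/2},\qquad|\dot\alpha(t)|\le CE_0(1+t)^{-1}.$$

Orbital instability off $\mathcal M$ is property (c).

### Previous work

These are Theorems 1.2 and 1.4 of Zumbrun [Z1]. There $r\le1$, and a further hypothesis (H5) excludes mixed profiles. That proof builds the manifold by an implicit fixed-point scheme with time-weighted energy estimates. It then imports the pointwise Green function theory initiated by Zumbrun and Howard [ZH] and the convolution estimates of Howard and Zumbrun [HZ]. The overcompressive case is referred to a separate argument in [HZ].

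Conditional $L^q$ stability of Lax shocks is proved in [Z2, Z3]. For $p=0$, [HZ] treats all shock types by several arguments, and [HRZ] gives sharper bounds for Lax and overcompressive shocks. The simplest argument I know for undercompressive shocks is that of Yang and Zumbrun [YZ]. It assumes $p=0$, still uses the Green function bounds, and gives neither the bound $\theta+\psi_1+\psi_2$ nor convergence of the phase. For general quasilinear invariant manifolds see [Mi, LPS].

### What is new

1. The Green function theory of $L$ is replaced by one local decay estimate and the constant-coefficient kernels.
2. The convolution estimates follow from the heat semigroup law. The weight $\psi_1$ appears as an arcsine density.
3. We estimate signed time integrals near the shock. This lets one fixed linearization and an ordinary orthogonality condition handle every shock type, so (H5) is not needed.
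4. Decay is proved independently of the construction of the manifold.

Several ingredients are borrowed. Time-weighted maximal regularity for invariant manifolds goes back to Mielke [Mi], and translations are factored out as in [Z1]. Local decay by resolvent continuation is the classical method of scattering theory. Lemma 1 is of a known type [LZ]. Smoothing is used as in [HZ], and shooting as in [CMM]. Unsigned time integrals at fixed $x$ appear in [YZ].

### Standard facts used

**(F1)** $L$, with domain $H^2$, is sectorial on $L^2$. Data in a small $H^2$ ball about $\bar u$ have unique solutions on a common time interval, with $u-\bar u\in C_tH^2\cap C^1_tL^2$, depending continuously on the data [Lu, Ch. 8].

**(F2)** Under (H0)–(H3), the spectrum of $L$ in $\{\operatorname{Re}\lambda\ge0\}\setminus\{0\}$ consists of isolated eigenvalues of finite multiplicity, the zeros of $D$. Their right and left generalized eigenfunctions decay exponentially [He, GZ]. With (D2) and sectoriality, this gives $p<\infty$.

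**(F3)** (Conjugation lemma [MZ].) Let the matrix $\mathbb A(x,\lambda)$ be analytic in $\lambda$ and converge to $\mathbb A_\pm(\lambda)$ at a uniform exponential rate as $x\to\pm\infty$. For small $\lambda$, on each half-line $\pm x\ge0$, a linear change of unknown reduces $Z'=\mathbb AZ$ to $Z'=\mathbb A_\pm Z$. It is analytic in $\lambda$ and bounded with bounded inverse.

The profiles solve $u'=b(u)^{-1}(f(u)-f(u_-))$. The matrices $B_\pm^{-1}A_\pm$ have no eigenvalue $i\xi$, by (H2) for $\xi=0$ and by (H3) otherwise. The stable manifold theorem for ODEs therefore gives exponential convergence of the profiles and their derivatives, so Theorem 1 applies to (1). For small $\kappa>0$ it also gives
$$\sum_{j\le4}|\partial_x^j(\bar u^\alpha-\bar u^\beta)|+|\partial_\alpha\bar u^\alpha-\partial_\beta\bar u^\beta|\lesssim|\alpha-\beta|e^{-4\kappa|x|}. \tag{2}$$
Put $\phi=\partial_\alpha\bar u^\alpha|_{\alpha=0}$. Its $\ell$ columns are independent, $L\phi=0$, and $\Pi_u\phi=0$.

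We write $\langle x\rangle=(1+x^2)^{1/2}$, and $\eta$ denotes various positive constants.

## 2. Proof of Theorem 1

**The linear problem.** Fix $\eta>0$ such that all unstable eigenvalues have real part greater than $2\eta$. Put $\|y\|_{[m]}^2=\int_0^\infty e^{-2\eta t}\|y\|^2_{H^m}dt$. For $w\in\Pi_{cs}H^1$ and $\|q\|_{[0]}<\infty$, the problem
$$y_t=Ly+q,\qquad\Pi_{cs}y(0)=w$$
has exactly one solution with $\|y\|_{[2]}<\infty$, and
$$\|y\|_{[2]}\lesssim\|w\|_{H^1}+\|q\|_{[0]},\qquad\Pi_uy(0)=-\int_0^\infty e^{-sL}\Pi_uq(s)\,ds. \tag{3}$$
Indeed, the $\Pi_u$ component solves a finite-dimensional ODE. For the other component, subtract $\Pi_{cs}e^{t\partial_x^2}w$ to reduce to $w=0$. Then apply Plancherel's theorem in time, using that $(\lambda-L)^{-1}\Pi_{cs}:L^2\to H^2$ is uniformly bounded on $\operatorname{Re}\lambda\ge\eta$.

With $\eta$ replaced by a number to the right of the whole spectrum, the same argument estimates the ordinary Cauchy problem.

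**Removing translations.** The norm $\|\bar u(\cdot+s)-\bar u\|_{H^2}$ is small only if $s$ is small. By the implicit function theorem, each $u\in\mathcal T_\varepsilon$ therefore has a unique shift $s$ for which $v[u]:=u(\cdot+s)-\bar u$ is small and $L^2$-orthogonal to $\bar u'$. The map $v[\cdot]$ is translation invariant, and $\|v[u]\|_{H^2}\lesssim\varepsilon$. Along a solution,
$$v_t=\mathcal F(\bar u+v)+\dot s(\bar u'+v_x),\qquad\dot s=-\frac{\langle\bar u',\mathcal F(\bar u+v)\rangle}{\langle\bar u',\bar u'+v_x\rangle}.$$
Let $Q$ be the orthogonal projection onto $(\bar u')^\perp$. The equation reads $v_t=QLv+N(v)$, where $N(0)=0$ and $N:H^2\to L^2$ has Lipschitz constant $O(\delta)$ on the ball of radius $2\delta$. Since $L\bar u'=0$, the function $y=v+\int_0^t(I-Q)Lv$ solves $y_t=Ly+N(Qy)$.

Multiply $N(Qy)$ by a Lipschitz function of $\|Qy\|_{H^2}/\delta$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. This gives
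$$y_t=Ly+N_\delta(y),\qquad\operatorname{Lip}_{H^2\to L^2}N_\delta\lesssim\delta,\qquad\|N_\delta(y)\|_{L^2}\lesssim\|y\|_{H^2}^2. \tag{4}$$

**The contraction.** Take $\delta$ small. By (3) and the contraction principle, each $w\in\Pi_{cs}H^1$ determines one solution of (4) with $\Pi_{cs}y(0)=w$ and $\|y\|_{[2]}<\infty$. It depends Lipschitz continuously on $w$. The initial values form a graph $\mathcal M_0=\{w+\Phi(w)\}$, and (3) gives
$$\operatorname{Lip}_{H^1\to\Sigma_u}\Phi\lesssim\delta,\qquad|\Phi(w)|\lesssim\|y\|_{[2]}^2\lesssim\|w\|_{H^1}^2.$$
This class of solutions is preserved by forward time shifts and by adding constant multiples of $\bar u'$. Also, solutions of the Cauchy problem for (4) are unique, by the Cauchy version of (3).

Choose $\varepsilon\ll\delta$ and set $\mathcal M=\{u\in\mathcal T_\varepsilon:v[u]\in\mathcal M_0\}$. Translation invariance and (b) follow. A solution that never leaves $\mathcal T_\varepsilon$ is global by (F1), and its $y$ grows at most linearly. This proves (c).

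For (a), write $v[\bar u+y]=Qy+n(y)$. The map $(s,y)\mapsto y(\cdot+s)$ on $\mathbb R\times H^2$ is locally $C^{1,1}$ into $L^2$ and locally Lipschitz into $H^1$. Hence on the $H^2$ ball of small radius $r$, the map $n$ has Lipschitz constant $O(r)$ into $L^2$, and $v[\bar u+\cdot]$ is Lipschitz into $H^1$. Write $y=w+z$ with $z=\Pi_uy$. Since $\Pi_uQ=\Pi_u$, the condition $\bar u+y\in\mathcal M$ is
$$z=\Phi(\Pi_{cs}v[\bar u+w+z])-\Pi_un(w+z).$$
The right side is $O(\|w+z\|_{H^2}^2)$ and has Lipschitz constant $O(\delta+r)$. Solving for $z$ by contraction proves (a). ∎

## 3. Kernels and weights

Put $g(x,t)=(4\pi\mu t)^{-1/2}e^{-x^2/4\mu t}$ and $g_a(x,t)=g(x-at,t)$. Let $K_\pm$ be the convolution kernel of $e^{tL_\pm}$.

**Lemma 1.** *For $\mu$ large and $r\le3$, $\ |\partial_x^rK_\pm|\lesssim t^{-r/2}\sum_{a\in\sigma(A_\pm)}g_a$.*

*Proof.* Drop the signs. We have $2\pi K=\int e^{ix\xi+t\mathcal P(\xi)}d\xi$, with $\mathcal P(\xi)=-i\xi A-\xi^2B$. In an inner product for which $B$ has positive symmetric part, one obtains
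$$|e^{t\mathcal P(\xi+i\sigma)}|\lesssim e^{-\eta t\xi^2+Ct(1+\sigma^2)}.$$
Moving the contour to $\sigma=x/2Ct$ gives $|\partial_x^rK|\lesssim t^{-(1+r)/2}e^{Ct-\eta x^2/t}$. This suffices if $t\le1$, or if $|x|\ge\Lambda t$ with $\Lambda$ large.

In the remaining region, errors $O(e^{-\eta t})$ are admissible when $\mu$ is large. By (H3), frequencies $|\xi|\ge\xi_0$ contribute such an error. Near $0$, (H2) allows us to diagonalize $\mathcal P$ analytically. Its eigenvalues are $-ia\xi+m_a(\xi)$, where $m_a(\xi)=-\beta_a\xi^2+O(\xi^3)$ and $\beta_a>0$. Thus $\operatorname{Re}m_a(\xi+i\sigma)\le-\eta\xi^2+C\sigma^2$.

For the $a$-term, move $[-\xi_0,\xi_0]$ to the height $\sigma=\epsilon(x-at)/t$, with $\epsilon$ small. The vertical sides contribute $O(e^{-\eta t})$. The horizontal side contributes $O(t^{-(1+r)/2}e^{-\eta(x-at)^2/t})$. ∎

Fix this $\mu$, and let $M\ge16\mu$. Fix $\kappa\le1/4$ so that (2) holds and $4\kappa\mu\le|a_j^\pm|$ for all speeds. Require also that $4\kappa$ be smaller than the decay rates of the unstable eigenfunctions and than all $|\operatorname{Re}\lambda|$, $\lambda\in\sigma(B_\pm^{-1}A_\pm)$.

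Let $\rho(\cdot,t)=g(\cdot,t)*\langle\cdot\rangle^{-3/2}$ and $\rho_a(x,t)=\rho(x-at,t)$. The function $\rho$ is even, decreases in $|x|$, and has constant finite mass. Moreover
$$\min\{(1+t)^{-1/2},\langle x\rangle^{-3/2}\}\lesssim\rho\lesssim(1+t)^{-1/2}e^{-x^2/16\mu t}+(1+|x|+\sqrt t)^{-3/2}. \tag{5}$$
This is clear if $t\le1$ or $|x|\le\sqrt t$. Otherwise, in $\int g(y,t)\langle x-y\rangle^{-3/2}dy$, keep $|y|\le\sqrt t$ for the lower bound and split at $|y|=|x|/2$ for the upper bound.

Let $d(x,t)$ be the distance from $x$ to the convex hull of $\{0\}\cup\{ct:c\in O\}$. Define
$$\Theta=(1+|x|+t)^{-3/2}+\sum_{c\in O}\rho_c,\qquad W=\Theta+e^{-\kappa d}(1+t)^{-1/2}\sum_{c\in O}\langle x-ct\rangle^{-1/2}.$$
Set $\gamma=1$ if $O\ne\emptyset$, and $\gamma=3/2$ if $O=\emptyset$.

**Lemma 2.**

*(a) $W^2\lesssim(1+t)^{-1/2}\Theta$, and $\int\Theta\,dx\lesssim1$.*

*(b) $(1+t)^{-\gamma}e^{-2\kappa d}\lesssim W\lesssim(1+t)^{-\gamma}e^{\kappa|x|}$. Also $\Theta+\rho_a\lesssim(1+t)^{-3/2}e^{\kappa|x|}$ for fixed $a\neq0$.*

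*(c) $W(y,s)\lesssim e^{|x-y|/2}W(x,t)$ if $|s-t|\le1$. For bounded $t$, $W$ is comparable to $\langle x\rangle^{-3/2}$.*

*(d) $W\lesssim\theta+\psi_1+\psi_2$ for $t>0$.*

*Proof.* For $c\in O$ we have $\langle x-ct\rangle\lesssim(1+t)\langle d\rangle$. This gives the lower bound in (b), which is immediate if $O=\emptyset$. With (5), it also gives
$$e^{-2\kappa d}(1+t)^{-1/2}\langle x-ct\rangle^{-1}\lesssim\min\{(1+t)^{-1/2},\langle x-ct\rangle^{-3/2}\}\lesssim\rho_c.$$
Since $\Theta\lesssim(1+t)^{-1/2}$, (a) follows.

The upper bounds in (b) follow from (5) when $|x|\le\eta t$, because the speeds are nonzero. Elsewhere they follow from boundedness.

For (c), use $\langle x+y\rangle\lesssim\langle x\rangle\langle y\rangle$, the semigroup law, and the comparability of $\rho(\cdot,\tau)$ and $\rho(\cdot,0)$ for $\tau\le1$.

For (d), if $O=\emptyset$ then $\chi=0$ and $W\lesssim\psi_2$. Otherwise, (5) gives $W\lesssim\theta+\psi_1$ inside the cone. Beyond an edge $x=ct$ with $c\in O$, the second term of $W$ is $\lesssim(1+t)^{-1/2}e^{-\kappa|x-ct|}\lesssim\rho_c$, and $\Theta\lesssim\theta+\psi_2$. Beyond an edge $x=\pm\nu t$, we have $W\lesssim(1+|x|+t)^{-3/2}\lesssim\psi_2$. ∎

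The semigroup law evaluates the spatial convolution in the basic Duhamel integral exactly:
$$\int_0^t\frac{g_a(t-s)*\rho_c(s)}{\sqrt{s(t-s)}}\,ds=\int_0^t\frac{\rho(x-a(t-s)-cs,\,t)}{\sqrt{s(t-s)}}\,ds=:J_{ac}(x,t). \tag{6}$$
In particular $J_{aa}=\pi\rho_a$.

**Lemma 3.** *Fix $a,c\ne0$. Then $J_{ac}\lesssim(1+t)^{-1}e^{\kappa|x|}$. If each of $a,c$ is negative or outgoing, then $J_{ac}\lesssim W$ on $x\ge-1$. If each is positive or outgoing, then $J_{ac}\lesssim W$ on $x\le1$.*

*Proof.* Let $a\ne c$, and let $I$ be the segment between $at$ and $ct$. Then $J_{ac}$ is the integral of $\rho(x-z,t)$ against the arcsine measure $|z-at|^{-1/2}|z-ct|^{-1/2}dz$ on $I$, which has mass $\pi$. If $x\notin I$, monotonicity gives $J_{ac}\le\pi\max(\rho_a,\rho_c)$.

Suppose $x\in I$ is at distance $r$ from the nearer endpoint. The points within $r/2$ of an endpoint have measure $O(\sqrt{r/t})$, and there $\rho(x-z,t)\lesssim1/r$. At all other points the density is $O((rt)^{-1/2})$, and $\rho$ has bounded mass. Hence $J_{ac}\lesssim(rt)^{-1/2}$. Since also $J_{ac}\lesssim(1+t)^{-1/2}$,
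$$J_{ac}\lesssim\rho_a+\rho_c+\mathbf 1_I(x)(1+t)^{-1/2}\big(\langle x-at\rangle^{-1/2}+\langle x-ct\rangle^{-1/2}\big).$$
This holds trivially for $a=c$ too, and it implies the first claim.

Now let $x\ge-1$. For a negative speed, say $a$, the quantity $\langle x-at\rangle$ is comparable to $1+|x|+t$. So $\rho_a\lesssim\Theta$ and $\langle x-at\rangle^{-1/2}\lesssim\langle x-ct\rangle^{-1/2}$. If $x\in I$, then $d\le1$; if moreover both speeds are negative, then $x$ and $t$ are bounded. Thus every term is $\lesssim W$. The last claim is symmetric. ∎

## 4. Local decay

We use a space $X$ of localized functions and spaces $Y^r$ that measure local size:
$$\|q\|_X=\|e^{2\kappa|x|}q\|_\infty,\qquad\|q\|_{Y^r}=\sum_{j\le r}\|e^{-\kappa|x|}\partial_x^jq\|_\infty.$$
Note that $X\subset L^2$ and $H^2\subset Y^1$. Both $\Pi_u$ and the orthogonal projection onto $\operatorname{span}\phi$ map $Y^0$ boundedly to $Y^1$.

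**Lemma 4.** *On $X$ we have $e^{tL}=e^{tL}\Pi_u+P_0+R(t)$, where $P_0$ maps into $\operatorname{span}\phi$ and $\|R(t)\|_{X\to Y^1}\lesssim t^{-3/4}e^{-\eta t}$.*

*Proof.* Write $(\lambda-L)w=q$ as a first-order system for $(w,w')$, and apply (F3). For small $\lambda$, each limiting matrix has $n$ fast eigenvalues near $\sigma(B_\pm^{-1}A_\pm)$. It also has $n$ slow eigenvalues $-\lambda/a_j^\pm+O(\lambda^2)$, with analytic eigenvectors.

Thus the homogeneous solutions that decay at $\pm\infty$ for $\operatorname{Re}\lambda>0$ have $2n\times n$ basis matrices $Z_\pm(x,\lambda)$ that continue analytically through $\lambda=0$. They are $O(e^{\kappa|x|/2})$ on $\pm x\ge0$. By definition [GZ], up to a nonvanishing factor,
$$D=\det\mathcal D,\qquad\mathcal D(\lambda)=\big(Z_+(0,\lambda),\,-Z_-(0,\lambda)\big).$$

For $q\in X$, variation of constants gives a particular solution $Z^q_\pm$ on each half-line: integrate the fast decaying modes from $0$ and all other modes from $\pm\infty$. These solutions are analytic in $\lambda$ and are $O(e^{-2\kappa|x|}\|q\|_X)$. The functions $Z_\pm^q+Z_\pm k_\pm$ match at $x=0$ exactly when
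$$\mathcal D(\lambda)\binom{k_+}{k_-}=Z_-^q(0)-Z_+^q(0).$$
This continues $(\lambda-L)^{-1}:X\to Y^1$ meromorphically to a disc about $0$.

The columns of $\phi$ decay at both ends, so they give $\ell$ independent elements of $\ker\mathcal D(0)$. Let $m\ge\ell$ be the dimension of this kernel. In a basis beginning with a basis of the kernel,
$$\mathcal D(\lambda)=\tilde{\mathcal D}(\lambda)\operatorname{diag}(\lambda I_m,I),$$
with $\tilde{\mathcal D}$ analytic. By (D2), $m=\ell$ and $\tilde{\mathcal D}(0)$ is invertible. So the continued resolvent has at most a simple pole at $0$, and its residue $P_0$ maps into $\operatorname{span}\phi$.

By (D1) and (F2), the rest of the imaginary axis lies in the resolvent set. We may therefore move the sectorial contour in $e^{tL}=\frac1{2\pi i}\int e^{\lambda t}(\lambda-L)^{-1}d\lambda$ into $\operatorname{Re}\lambda\le-2\eta$, working with operators $X\to Y^1$. The residues are $e^{tL}\Pi_u+P_0$, and the remainder is $O(e^{-2\eta t})$ for $t\ge1$. For $t\le1$, sectoriality and interpolation give $\|e^{tL}\|_{L^2\to W^{1,\infty}}\lesssim t^{-3/4}$. ∎

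## 5. The linear estimate

Near the shock, $W$ has size $t^{-\gamma}$, which need not be integrable in time. We therefore also record signed time integrals. For $q$ on $[0,T]$ with values in a normed space, put
$$[\![q]\!]=\sup_{t\le T}(1+t)^\gamma\|q(t)\|+\sup_{t\le t'\le T}(1+t)^{1/2}\Big\|\int_t^{t'}q\Big\|.$$
Call $q$ a *signal* if $[\![q]\!]\lesssim1$. All constants are independent of $T$. We use three rules.

- A function of size $O((1+t)^{-3/2})$ is a signal.
- Time-independent bounded operators preserve signals.
- Time convolution with $R$ takes signals in $X$ to signals in $Y^1$. Indeed, extending $q$ by zero to $t<0$ and delaying it by $\tau$ multiplies $[\![q]\!]$ by at most $(1+\tau)^{3/2}$.

**Lemma 5.** *If $S$ is a signal in $X$ and $j\in\{0,1\}$, then $\big|\int_0^t\partial_x^jK_\pm(t-s)*S(s)\,ds\big|\lesssim W$ on $\pm x\ge-1$.*

*Proof.* Take the sign $+$, put $K=\partial_x^jK_+$, and let $a$ range over $\sigma(A_+)$. For $t\le2$ the integral is $O(\langle x\rangle^{-3/2})$. Let $t\ge2$.

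*Early times.* Put $\bar S(s)=\int_s^{t/2}S$, so that $\|\bar S(s)\|_X\lesssim(1+s)^{-1/2}$. The integral over $[0,t/2]$ equals
$$K(t)*\bar S(0)-\int_0^{t/2}K_t(t-s)*\bar S(s)\,ds.$$
The first term is $\lesssim\sum_aJ_{aa}$. Since $K_t=L_+K$ and $g(\cdot,t-s)\le\sqrt2\,g(\cdot,t)$, Lemma 1 bounds the second by a multiple of
$$\sum_a\int_0^{t/2}(ts)^{-1/2}\rho(x-at+as,t)\,ds.$$
Rescaling $s$ shows that each integral is $\lesssim J_{a,-a}$ and also $\lesssim J_{a,a/2}$. Use the first bound for $a>0$ and the second for $a<0$, and apply Lemma 3.

*Late times.* The integral over $[t/2,t]$ is $\lesssim(1+t)^{-\gamma}\sum_aG_a$, where
$$G_a=\int_0^{t/2}(1+\tau^{-1/2})\,g_a(\tau)*e^{-2\kappa|\cdot|}\,d\tau.$$
We have $G_a\lesssim1$, because $\int_0^\infty g_a(x,\tau)d\tau\le1/|a|$. Outside the segment $I_a$ between $0$ and $at$, use
$$g_a(\tau)*e^{\pm2\kappa\,\cdot}=e^{\pm2\kappa(x-a\tau)+4\mu\kappa^2\tau},\qquad4\mu\kappa\le|a|.$$
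This gives $G_a\lesssim e^{-2\kappa\operatorname{dist}(x,I_a)}$. On $x\ge-1$ the distance is at least $d-1$, so Lemma 2(b) finishes the proof. ∎

**Proposition 6.** *Let $v\in C_tH^2\cap C_t^1L^2$ and $\alpha\in C^1$ satisfy, on $[0,T]$,*
$$v_t+\phi\dot\alpha=Lv+F_x+S,\qquad\langle\phi,v\rangle=0. \tag{7}$$
*Suppose that, for $r\le2$,*
$$|\partial_x^rv(0)|\le\langle x\rangle^{-3/2},\quad|\partial_x^rF|\le(1+t)^{-1/2}\Theta,\quad[\![S]\!]_X\le1,\quad|\Pi_uv(t)|\le(1+t)^{-\gamma}.$$
*Then*
$$\zeta(T):=\sup_{x,\,t\le T}\frac{|v|}W+[\![\dot\alpha]\!]+\sup_{t\le t'\le T}(1+t)^{1/2}\Big\|\int_t^{t'}v\Big\|_{Y^2}\lesssim1.$$

*Proof.* **Step 1: free waves.** On the whole line put
$$U_\pm=\int_0^tK_\pm(t-s)*F(s)\,ds,\qquad V_\pm=K_\pm(t)*v(0)+\partial_xU_\pm.$$
By (5), $\Theta\lesssim\sum_{c\in O\cup\{a\}}\rho_c$ for each $a$. Let $r\le2$ derivatives fall on $F$ and $v(0)$. Lemma 1 and (6) give
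$$|\partial_x^rV_\pm|+t^{-1/2}|\partial_x^rU_\pm|\lesssim\sum_{a\in\sigma(A_\pm)}\ \sum_{c\in O\cup\{a\}}J_{ac}.$$
By Lemma 3, and by Lemma 2(b) when $O=\emptyset$,
$$|V_\pm|\lesssim W\ \text{ on }\pm x\ge-1,\qquad\|V_\pm\|_{Y^2}\lesssim(1+t)^{-\gamma},\qquad\|U_\pm\|_{Y^2}\lesssim(1+t)^{-1/2}.$$
Integrating the equation for $U_\pm$ in time gives
$$(B_\pm\partial_x-A_\pm)\int_t^{t'}\partial_xU_\pm=U_\pm(t')-U_\pm(t)-\int_t^{t'}F.$$
The right side is $O((1+t)^{-1/2})$ in $Y^2$, since $\|F\|_{Y^2}\lesssim(1+t)^{-2}$. The inverse of $B_\pm\partial_x-A_\pm$ is convolution with a kernel of size $O(e^{-4\kappa|x|})$, so it is bounded on $Y^2$. Finally, $\|K_\pm(t)*v(0)\|_{Y^2}\lesssim(1+t)^{-3/2}$. Hence $V_\pm$ are signals in $Y^2$.

**Step 2: the shock layer.** Take a smooth partition of unity $\chi_++\chi_-=1$, with $\chi_\pm$ supported in $\pm x\ge-1$. Put $V=\chi_+V_++\chi_-V_-$ and $y=v-V$. Then $|V|\lesssim W$, $y(0)=0$, and
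$$y_t+\phi\dot\alpha=Ly+S_1,\qquad S_1=S+\sum_\pm(L\chi_\pm-\chi_\pm L_\pm)V_\pm.$$
The operators in parentheses have order two and coefficients $O(e^{-4\kappa|x|})$. So $S_1$ is a signal in $X$.

The function $z=\Pi_uv$ solves $\dot z=Lz+\Pi_u(F_x+S)$. Integrating in time and inverting $L$ on $\Sigma_u$ shows that $z$ is a signal.

Let $Q_\phi$ be the orthogonal projection onto $(\operatorname{span}\phi)^\perp$. Apply Duhamel's formula and Lemma 4 to $y+\phi(\alpha-\alpha(0))$. Since $v=Q_\phi v$, we get
$$v=Q_\phi\Big(V+z-\Pi_uV+\int_0^tR(t-s)S_1(s)\,ds\Big).$$
Thus $v$ and $y$ are signals in $Y^1$. Pairing (7) with $\phi$ gives
$$\langle\phi,\phi\rangle\dot\alpha=-\langle\phi',Bv_x-Av\rangle+\langle\phi,F_x+S\rangle,$$
so $\dot\alpha$ is a signal. Now solve (7) for $v_{xx}$ and integrate over $[t,t']$. Every resulting term is $O((1+t)^{-1/2})$ in $Y^0$. This bounds the last term of $\zeta$.

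**Step 3: scattered waves.** We have
$$(\partial_t-L_\pm)(\chi_\pm y)=\chi_\pm(S_1-\phi\dot\alpha)+(\chi_\pm L-L_\pm\chi_\pm)y.$$
The last operator again has order two, and its coefficients and their first derivatives are $O(e^{-4\kappa|x|})$. Since $y$ is a signal in $Y^1$, the right side has the form $S_2+\partial_xS_3$, with $S_2,S_3$ signals in $X$. Lemma 5 gives $|\chi_\pm y|\lesssim W$. Hence $|v|\lesssim W$. ∎

## 6. Proof of Theorem 2

### Recovering derivatives

Put $\|w\|_{m,x}^2=\sum_{j\le m}\|\omega\,\partial^jw\|_{L^2}^2$, where $\omega=\operatorname{sech}(\cdot-x)$.

**Lemma 7.** *Let $u$ solve (1) on $[t_0,t_1]$, with $t_1\le t_0+1$, $u(t_0)-\bar u\in H^4$, and $\|u-\bar u\|_{H^2}\le\delta$, where $\delta$ is small. Fix a small $\alpha$ and put $w=u-\bar u^\alpha$. Then, uniformly in $x$,*
$$\|w(t_1)\|_{4,x}\lesssim\|w(t_0)\|_{4,x},\qquad\text{and}\qquad\|w(t_1)\|_{4,x}\lesssim\|w(t_0)\|_{0,x}\ \text{ if }t_1=t_0+1.$$

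*Proof.* Both $q=w$ and $q=u_t$ satisfy equations $q_t=(b(u)q_x+Gq)_x$. For $w$, the matrix $G=G(x,w)$ has bounded derivatives through order three. For $u_t$, it is $G=db(u)(\cdot)u_x-df(u)$. Write
$$\partial^j(b(u)q_x+Gq)=b(u)\partial^{j+1}q+r_j.$$
Recall that $u$ and $u_x$ are bounded. The Leibniz rule and $\|\omega\partial^iq\|_\infty\lesssim\|q\|_{i+1,x}$ give $\|\omega r_j\|_{L^2}\lesssim k\|q\|_{j,x}$ in two cases:

- For $q=w$ and $j\le3$, with $k=1$. The only product of two higher derivatives is $w_{xx}w_{xx}$, and $\|w_{xx}\|_{L^2}\lesssim1$.
- For $q=u_t$ and $j\le2$, with $k=1+\|w\|_{H^3}$. The factors $u_{xx}$ and $u_{xxx}$ occur linearly, and multiply only $\partial^iq$ with $i<j$.

Let $P(x)>0$ solve $PB+B^TP=I$. For small $\delta$, $Pb(u)+b(u)^TP\ge I/2$. Put $\mathcal E_m=\sum_{j\le m}\int\omega^2P\partial^jq\cdot\partial^jq$. Since $|\omega'|\le\omega$, one integration by parts and Young's inequality give
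$$\dot{\mathcal E}_m+\eta\|q\|_{m+1,x}^2\le Ck^2\mathcal E_m,$$
for $m\le3$ in the first case and $m\le2$ in the second. The computation is justified by the usual difference quotients and regularization. It also holds with $\omega=1$, and then the case $q=w$, $m=2$ gives $\int\|w\|_{H^3}^2dt\lesssim1$.

By Gronwall's lemma, each inequality propagates $\|q\|_{m,x}$ and bounds $\int\|q\|_{m+1,x}^2dt$. So we gain one derivative at some time in any subsequent interval of length $1/6$. The equation for $w$ gives
$$\|u_t\|_{0,x}\lesssim\|w\|_{2,x},\qquad\|u_t\|_{2,x}\lesssim\|w\|_{4,x}\lesssim\|u_t\|_{2,x}+\|w\|_{3,x}.$$
Propagating $\|u_t\|_{2,x}+\|w\|_{3,x}$ proves the first claim. Three gains for $w$, followed by two for $u_t$, prove the second. ∎

### The a priori estimate

Consider any solution with $\|\langle x\rangle^{3/2}(u(0)-\bar u)\|_{H^4}\lesssim E_0$, on an interval $[0,T]$ where $\|u-\bar u\|_{H^2}\le\delta$. By the implicit function theorem, we may write
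$$u=\bar u^{\alpha(t)}+v,\qquad\langle\phi,v\rangle=0,$$
with $\alpha\in C^1$ and $|\alpha(0)|+|\dot\alpha(0)|\lesssim E_0$.

Then (7) holds. Here $F$ is the quadratic Taylor remainder of $b(u)u_x-f(u)$ at $\bar u^\alpha$. With $L^\alpha$ the linearization at $\bar u^\alpha$,
$$S=\mathcal S(\alpha)(v,\dot\alpha):=(L^\alpha-L)v-(\partial_\alpha\bar u^\alpha-\phi)\dot\alpha.$$
By (2), the linear map $\mathcal S(\alpha):Y^2\times\mathbb R^\ell\to X$ is Lipschitz in $\alpha$, and $\mathcal S(0)=0$.

Define $\zeta=\zeta(T)$ as in Proposition 6. On bounded time intervals, Lemma 7 shows that $v,v_x,v_{xx},v_t$ are $O(\langle x\rangle^{-3/2})$. On such intervals $\langle x\rangle^{3/2}W$ is bounded below and Lipschitz in $t$, uniformly in $x$. So $\zeta$ is finite and continuous in $T$, and $\zeta(0)\lesssim E_0$.

We have $|\alpha(t)|\lesssim E_0+\zeta$. Apply Lemma 7 with the parameter frozen at $\alpha(t)$. For $t\le1$, use the initial data. For $t\ge1$, use
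$$|u(t-1)-\bar u^{\alpha(t)}|\le|v(t-1)|+C\zeta(1+t)^{-\gamma}e^{-4\kappa|x|}\lesssim\zeta W(\cdot,t).$$
With Lemma 2(c), this gives
$$\|v(t)\|_{4,x}\lesssim(E_0+\zeta)W(x,t). \tag{8}$$
Hence $|\partial_x^rv|\lesssim(E_0+\zeta)W$ for $r\le3$, and $[\![v]\!]_{Y^2}\lesssim E_0+\zeta$. Squaring (8), integrating in $x$, and using Lemma 2(a), we also get
$$\|v(t)\|_{H^4}\lesssim(E_0+\zeta)(1+t)^{-1/4}. \tag{9}$$

The remainder $F$ is a quadratic form in $(v,v_x)$ whose coefficients are $C^2$ functions of $(x,v)$. So $|\partial_x^rF|\lesssim(E_0+\zeta)^2W^2$ for $r\le2$. To estimate $S$, split it as
$$S=\mathcal S(\alpha(T))(v,\dot\alpha)+\big(\mathcal S(\alpha(t))-\mathcal S(\alpha(T))\big)(v,\dot\alpha).$$
The first operator is independent of $t$ and has norm $O(E_0+\zeta)$. The second has norm $O(\zeta(1+t)^{-1/2})$, so its contribution is $O((E_0+\zeta)^2(1+t)^{-3/2})$ in $X$. Therefore
$$|\partial_x^rF|\lesssim(E_0+\zeta)^2(1+t)^{-1/2}\Theta\quad(r\le2),\qquad[\![S]\!]_X\lesssim(E_0+\zeta)^2. \tag{10}$$

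Suppose now that $z=\Pi_uv$ satisfies
$$|z(t)|\le3E_0(1+t)^{-\gamma}\quad\text{on }[0,T]. \tag{11}$$
Proposition 6 and homogeneity give $\zeta\le C(E_0+(E_0+\zeta)^2)$, and likewise on every shorter interval. For small $E_0$, continuity yields
$$\zeta(T)\lesssim E_0. \tag{12}$$
By (9), $\|u-\bar u\|_{H^2}\lesssim E_0\ll\delta$. So, by (F1), the solution continues and satisfies (12) for as long as (11) holds.

### Shooting

If $p=0$, then (11) is automatic. Otherwise, give $\Sigma_u$ a Euclidean norm for which $Lz\cdot z\ge\eta|z|^2$. Consider the data
$$u(0)=\bar u+\Pi_{cs}v_0+z_0,\qquad z_0\in\Sigma_u,\quad|z_0|\le2E_0.$$
These perturbations have weighted $H^4$ norm $O(E_0)$. Since $\Pi_u\phi=0$, we have $z(0)=z_0+O(E_0^2)$.

Let $\tau(z_0)$ be the first time at which $(1+t)^\gamma|z(t)|\ge E_0$. Suppose that $\tau$ is finite for every $z_0$. Condition (11) holds on $[0,\tau]$, so (10) and (12) give, at $t=\tau$,
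$$\tfrac12\tfrac d{dt}|z|^2\ge\eta|z|^2-CE_0^2(1+\tau)^{-\gamma}|z|\ge(\eta-CE_0)|z|^2>0.$$
The threshold is thus crossed transversally. By continuous dependence, $\tau$ and $Z(z_0):=z(\tau(z_0))$ are continuous, and $Z$ never vanishes. On the sphere $|z_0|=2E_0$ we have $\tau=0$ and $Z\cdot z_0>0$. Hence $z_0\mapsto-2E_0Z/|Z|$ is a continuous self-map of the ball with no fixed point. This contradicts Brouwer's theorem.

So some $z_0$ gives a global solution satisfying (12) for all $T$. This solution never leaves $\mathcal T_\varepsilon$, so its initial value lies in $\mathcal M$ by (c). Its initial perturbation has the same $\Pi_{cs}$ component as $v_0$. By (a), that perturbation equals $v_0$.

Finally, $[\![\dot\alpha]\!]\lesssim E_0$ gives the limit $\alpha_*=\lim\alpha(t)$ and the three phase estimates. The remaining estimates follow from (8), (9) and Lemma 2(d). ∎

## 7. Why the cone needs the correction

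Take $n=3$, $b=I$ and $f(u)=(u_1^2/2,\ a(u_1)u_2,\ 3u_3)$. Here $a$ is smooth and positive, $a=1/2$ on $(-\infty,0]$, and $a(1)=2$. The profile $\bar u=(-\tanh(x/2),0,0)$ is unique up to translation. Its speeds are $1,2,3$ on the left and $-1,\frac12,3$ on the right. It is a Lax shock, and the uncorrected cone is $t\le x\le3t$.

The operator $L$ is diagonal, with entries $w\mapsto w''-(cw)'$ for $c=\bar u_1,\ a(\bar u_1),\ 3$. Each entry generates a mass-preserving semigroup with strictly positive kernel, so it has no nonzero eigenvalue with $\operatorname{Re}\lambda\ge0$. The first factor of $D$ is that of the Burgers shock, which has a simple zero at $0$. The other two factors do not vanish at $0$: the solution $\exp\int c$ coming from $-\infty$ is unbounded at $+\infty$, while the one coming from $+\infty$ is bounded there. So all hypotheses of [Z1] hold, with $p=0$.

Perturb only $u_2$, by a fixed nonnegative bump translated to $x=N\gg1$ and multiplied by $\epsilon N^{-3/2}$. Its weighted norm is $O(\epsilon)$. Then $u_1=\bar u_1$, and $u_2\ge0$ solves $w_t+\frac12w_x=w_{xx}$ on $x>0$. Compare $u_2$ with the Dirichlet solution on $x>0$, whose kernel is
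$$(4\pi t)^{-1/2}e^{-(x-y-t/2)^2/4t}(1-e^{-xy/t}).$$
At $t=N^{5/3}$ and $x=N+t/2$, this gives
$$u_2\gtrsim\epsilon N^{-3/2}t^{-1/2}=\epsilon t^{-7/5}.$$
At the same point, the uncorrected $\theta+\psi_1+\psi_2$ is $O(t^{-3/2})$. Every profile has second component zero, so the uncorrected bound fails as $N\to\infty$ for every choice of phase.

## References

[CMM] R. Côte, Y. Martel, F. Merle, Construction of multi-soliton solutions for the $L^2$-supercritical gKdV and NLS equations, *Rev. Mat. Iberoam.* 27 (2011).

[GZ] R. Gardner, K. Zumbrun, The gap lemma and geometric criteria for instability of viscous shock profiles, *Comm. Pure Appl. Math.* 51 (1998).

[He] D. Henry, *Geometric Theory of Semilinear Parabolic Equations*, Springer, 1981.

[HRZ] P. Howard, M. Raoofi, K. Zumbrun, Sharp pointwise bounds for perturbed viscous shock waves, *J. Hyperbolic Differ. Equ.* 3 (2006).

[HZ] P. Howard, K. Zumbrun, Stability of undercompressive shock profiles, *J. Differential Equations* 225 (2006); arXiv:math/0408150.

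[LPS] Y. Latushkin, J. Prüss, R. Schnaubelt, Center manifolds and dynamics near equilibria of quasilinear parabolic systems with fully nonlinear boundary conditions, *Discrete Contin. Dyn. Syst. B* 9 (2008).

[Lu] A. Lunardi, *Analytic Semigroups and Optimal Regularity in Parabolic Problems*, Birkhäuser, 1995.

[LZ] T.-P. Liu, Y. Zeng, Large time behavior of solutions for general quasilinear hyperbolic-parabolic systems of conservation laws, *Mem. Amer. Math. Soc.* 125 (1997).

[Mi] A. Mielke, Locally invariant manifolds for quasilinear parabolic equations, *Rocky Mountain J. Math.* 21 (1991).

[MZ] G. Métivier, K. Zumbrun, Large viscous boundary layers for noncharacteristic nonlinear hyperbolic problems, *Mem. Amer. Math. Soc.* 175 (2005).

[YZ] Z. Yang, K. Zumbrun, Orbital stability of undercompressive viscous shock waves under $L^1\cap H^4$ perturbation, arXiv:2501.18789.

[Z1] K. Zumbrun, Center stable manifolds for quasilinear parabolic pde and conditional stability of nonclassical viscous shock waves, arXiv:0811.2788.

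[Z2] K. Zumbrun, Conditional stability of unstable viscous shocks, arXiv:0811.1193.

[Z3] K. Zumbrun, Conditional stability of unstable viscous shock waves in compressible gas dynamics and MHD, arXiv:0902.2153.

[ZH] K. Zumbrun, P. Howard, Pointwise semigroup methods and stability of viscous shock waves, *Indiana Univ. Math. J.* 47 (1998).
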